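# Sasakian and nullity structures on closed contact metric (κ,μ)-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cappelletti Montano and Di Terlizzi attached to a non-Sasakian contact metric $(\kappa,\mu)$-space a sequence of contact and paracontact nullity structures, and a Sasakian structure when the Boeckx invariant satisfies $|I|>1$. We give sharp global forms of both results. A closed such space of dimension at least five is homotopy equivalent to a closed Sasakian manifold if and only if $|I|>1$. The sequence lies in two explicit quadric surfaces of nullity structures. For closed spaces of dimension at least five with $|I|<1$, these surfaces contain every compatible nullity structure. Closed spaces exist for every $I\ne-1$ in every odd dimension at least three, but for $I=-1$ they exist exactly in dimensions $3$, $5$ and $7$.

## 1. Introduction

Manifolds are connected. Let $\eta$ be a contact form on $M^{2n+1}$, with Reeb field $\xi$ and $\mathcal D=\ker\eta$. We use the convention $2d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. Endomorphisms of $\mathcal D$ are extended by zero on $\xi$.

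A *compatible structure of type* $\varepsilon=\pm1$ is an endomorphism $\psi$ of $\mathcal D$ with $\psi^2=\varepsilon\,\mathrm{Id}$ such that
$$g_\psi=\varepsilon\,d\eta(\cdot,\psi\,\cdot)+\eta\otimes\eta$$
is symmetric, and positive definite if $\varepsilon=-1$. These are the contact metric ($\varepsilon=-1$) and paracontact metric ($\varepsilon=1$) structures with contact form $\eta$. Put $h_\psi=\frac12\mathcal L_\xi\psi$. We call $\psi$ a *$(\kappa',\mu')$-structure*, or a *nullity structure*, if for constants $\kappa',\mu'$ the curvature of $g_\psi$ satisfies
$$R(X,Y)\xi=\kappa'\big(\eta(Y)X-\eta(X)Y\big)+\mu'\big(\eta(Y)h_\psi X-\eta(X)h_\psi Y\big).$$

Throughout, $(M,\varphi,\xi,\eta,g)$ is a non-Sasakian contact metric $(\kappa,\mu)$-space and $h=h_\varphi$. Then $\kappa<1$ [BKP]. Put
$$\lambda=\sqrt{1-\kappa},\qquad m=1-\tfrac\mu2,\qquad I=\frac m\lambda,\qquad \Delta=m^2-\lambda^2 .$$
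The five *classes* are $I>1$, $I=1$, $|I|<1$, $I=-1$ and $I<-1$.

### Previous results

For $I\neq\pm1$, Cappelletti Montano and Di Terlizzi obtain a sequence of compatible nullity structures by normalizing the tensors $\mathcal L_\xi^k\varphi$ [CD, Theorem 5.6]. For $|I|>1$ they obtain a compatible Sasakian structure [CD, Theorem 6.1].

Cappelletti-Montano, Carriazo and Martín-Molina [CCM] show that this Sasakian structure is $\eta$-Einstein, and construct a para-Sasakian structure when $|I|<1$. Further compatible nullity structures appear in [C1, C2, CKM], and $g$-natural paracontact ones on unit tangent bundles in [CaM]. The simply connected complete models are described by Boeckx [Bo] and Loiudice–Lotta [LL1, LL2].

The converses to the Sasakian theorem that I know fix the contact form and restrict the structure tensor:

- Loiudice and Lotta [LL2] prove that the Reeb orbit space of the model has an invariant complex structure of a prescribed form exactly when $|I|>1$.
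- Alape, Bhattacharya and Kulkarni [ABK] treat closed *regular* spaces. They show that a K-contact structure with the same form $\eta$, making the eigenbundles of $h$ orthogonal, forces $|I|>1$ and is unique.

### New results

The first theorem removes all these restrictions.

**Theorem 1.** *Let $M$ be closed and $n\ge2$. The following are equivalent.*

(a) *$|I|>1$.*

(b) *$\eta$ admits a compatible Sasakian structure.*

(c) *Some contact form with kernel $\mathcal D$ is K-contact.*

(d) *$M$ is homotopy equivalent to a closed Sasakian manifold.*

*Moreover, the homotopy type of $M$ determines its class.*

In (d), "Sasakian" cannot be replaced by "K-contact" (Proposition 9). Also, (d) does not imply (a) when $n=1$: the unit tangent bundle of a closed oriented hyperbolic surface has $|I|<1$ and is a Sasakian manifold.

To state the second theorem, put
$$e_0=\varphi,\qquad e_1=h/\lambda,\qquad e_2=\varphi h/\lambda,\qquad \mathfrak s=\operatorname{span}_{\mathbb R}(e_0,e_1,e_2),$$
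$$Q_-=\{ae_0+be_1+ce_2: a^2-b^2-c^2=1,\ a>0\},$$
$$Q_+=\{ae_0+be_1+ce_2: a^2-b^2-c^2=-1\}.$$
Proposition 4 shows that every point of $Q_\pm$ is a nullity structure, for every $I$. That proposition unifies and partly overlaps the constructions above. The new point is completeness.

**Theorem 2.** *Let $M$ be closed and $n\geq2$.*

(i) *Let $\kappa'<1$, and form $\Delta'$ and $I'$ from $(\kappa',\mu')$. Then $\eta$ admits a compatible contact metric $(\kappa',\mu')$-structure if and only if $\Delta'=\Delta$ and $I'$ is in the class of $I$.*

(ii) *Let $|I|<1$, and let $\psi$ be a compatible structure of either type. The following are equivalent:*

- *$\psi$ is a nullity structure;*
- *the tensors $\mathcal L_\xi^k\psi$, $k\ge0$, span a finite-dimensional real vector space;*
- *$\psi\in Q_-\cup Q_+$.*

(iii) *Let $|I|<1$. Every contact metric nullity structure on $M$, with any contact form, is obtained from a point of $Q_-$ by a diffeomorphism and a $\mathcal D$-homothety.*

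Here a $\mathcal D$-homothety multiplies the contact form by a positive constant and keeps the structure tensor. The third theorem says exactly when closed spaces exist.

**Theorem 3.** *Let $n\ge1$ and $I\in\mathbb R$. A closed non-Sasakian contact metric $(\kappa,\mu)$-space of dimension $2n+1$ with invariant $I$ exists if and only if $I\ne-1$ or $n\le3$.*

To my knowledge, Theorems 1–3 are new apart from (a)⇒(b), the existence statements in Theorem 2 that overlap the papers above, and the routine existence cases of Theorem 3. I do not classify all compatible paracontact structures when $|I|\ge1$.

## 2. The two quadrics

This section is local and allows $n\geq1$. We use the following known facts.

- On $\mathcal D$, $h\varphi=-\varphi h$ and $h^2=\lambda^2\mathrm{Id}$. The $\pm\lambda$-eigenbundles $\mathcal D_\pm$ are Legendrian, and $\varphi\mathcal D_+=\mathcal D_-$ [BKP].
- $\mathcal L_\xi h=2m\varphi h+2\lambda^2\varphi$ [CD, Lemma 4.5].
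- The bi-Legendrian connection $\nabla$ makes $\eta,\xi,g,\varphi,h$ parallel. Its torsion satisfies $\operatorname{Tor}(X,Y)=2d\eta(X,Y)\xi$ on $\mathcal D$, and $\operatorname{Tor}(\cdot,\xi)$ maps $\mathcal D_\pm$ into $\mathcal D_\mp$ [CD, Theorem 3.1].

The $e_i$ anticommute, with $e_0^2=-\mathrm{Id}$ and $e_1^2=e_2^2=\mathrm{Id}$. Hence $SS'+S'S=2\langle S,S'\rangle\mathrm{Id}$ defines a Lorentzian inner product on $\mathfrak s$. Each $S\in\mathfrak s$ is $\nabla$-parallel. It is also skew with respect to $d\eta$, because $\varphi S$ is $g$-symmetric.

Put
$$A=m\varphi+\varphi h=me_0+\lambda e_2,\qquad\text{so that}\quad \langle A,A\rangle=-\Delta .$$
On sections of $\mathcal D$ we have $\mathcal L_\xi=\nabla_\xi+A_0$, where $A_0=\operatorname{Tor}(\cdot,\xi)$. Thus $[A_0,h]=\mathcal L_\xi h=[A,h]$. So $A_0-A$ both commutes and anticommutes with $h$, and therefore vanishes. This gives
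$$\mathcal L_\xi=\nabla_\xi+A,\qquad \operatorname{Tor}(X,Y)=2d\eta(X,Y)\xi+\eta(Y)AX-\eta(X)AY. \tag{1}$$
In particular, $\mathcal L_\xi S=[A,S]\in\mathfrak s$ for $S\in\mathfrak s$.

**Proposition 4.** *Every $\psi=ae_0+be_1+ce_2\in Q_\varepsilon$ is a $(\kappa',\mu')$-structure of type $\varepsilon$, where*
$$t=\varepsilon(\lambda c-ma),\qquad \kappa'=\Delta+\varepsilon(t^2-1),\qquad \mu'=2(1-t).$$
*On $Q_+$ the function $t$ takes every real value. On $Q_-$ its range is as follows.*

| $I>1$ | $I=1$ | $-1<I<1$ | $I=-1$ | $I<-1$ |
|---|---|---|---|---|
| $[\sqrt\Delta,\infty)$ | $(0,\infty)$ | $\mathbb R$ | $(-\infty,0)$ | $(-\infty,-\sqrt\Delta]$ |

*Proof.* We have $\psi^2=\varepsilon\,\mathrm{Id}$, and $g_\psi$ is symmetric and $\nabla$-parallel. If $\varepsilon=-1$, then $g_\psi=g(\cdot,(a-be_2+ce_1)\,\cdot)$ on $\mathcal D$. The operator here has eigenvalues $a\pm\sqrt{b^2+c^2}>0$. So $\psi$ is compatible.

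Since $t=\varepsilon\langle A,\psi\rangle$, the element $B=A-t\psi$ anticommutes with $\psi$. Consequently $B$ is $g_\psi$-symmetric, and
$$B^2=-(\Delta+\varepsilon t^2)\mathrm{Id},\qquad h_\psi=\tfrac12[A,\psi]=B\psi .$$
Put $C=\psi+B$ and
$$K_XY=-\eta(Y)CX+(t-1)\eta(X)\psi Y+g_\psi(CX,Y)\xi .$$
Each $K_X$ is $g_\psi$-skew. We have $A=C+(t-1)\psi$ and $g_\psi(CX,Y)-g_\psi(CY,X)=-2d\eta(X,Y)$. By (1), $\nabla+K$ is torsion-free. It is therefore the Levi-Civita connection $\nabla^\psi$.

Now $\nabla^\psi\xi=-C$, $\nabla C=0$ and $[\psi,C]=-2h_\psi$. Hence
$$(\nabla^\psi_XC)Y=[K_X,C]Y=2(1-t)\eta(X)h_\psi Y+\eta(Y)C^2X+g_\psi(CX,CY)\xi .$$
Substitute this into $R(X,Y)\xi=(\nabla^\psi_YC)X-(\nabla^\psi_XC)Y$. Since $C^2=(\varepsilon-\Delta-\varepsilon t^2)\mathrm{Id}$ on $\mathcal D$, we obtain the nullity condition with the stated constants.

The ranges are those of $ma-\lambda c$ on $\{a\ge\sqrt{1+c^2}\}$ and of $\lambda c-ma$ on $\{c^2\le1+a^2\}$. ∎

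When $|I|>1$, the point
$$J=\operatorname{sgn}(m)A/\sqrt\Delta\in Q_- \tag{2}$$
has $\kappa'=1$ and $h_J=0$. It is the Sasakian structure of [CD].

The sequence of [CD] is $\phi_1=e_1$, $\phi_{k+1}=[A,\phi_k]/(2\sqrt{|\Delta|})$. It lies in the plane $A^\perp$, on which $\operatorname{ad}_A^2=-4\Delta$. Thus $\phi_{k+2}=-\operatorname{sgn}(\Delta)\phi_k$ for $k\ge1$. These terms occupy only two or four points of the quadrics.

## 3. Models, lattices and the proof of Theorem 3

Complete simply connected non-Sasakian $(\kappa,\mu)$-spaces with the same dimension and invariant are isomorphic up to $\mathcal D$-homothety [Bo]. Every $I$ is realized by one of the following bundles over an $(n+1)$-dimensional base. Their standard structures are invariant under isometries of the base.

- For $I>-1$, take the unit tangent bundle of a Riemannian space form of curvature $(I-1)/(I+1)$ [BKP, Bo]. The contact form is a constant multiple of the Liouville form.
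- For $I\le-1$, take the bundle of unit timelike vectors of a Lorentzian space form of curvature $(1+I)/(1-I)$ [LL1].

For $n\ge2$ and $M$ closed, the universal cover $\widetilde M$ is therefore the compact space $T_1S^{n+1}$ if $I>1$. If $I<-1$, it is the universal cover of the noncompact space $SO_0(n,2)/SO(n)$; see also [LL2]. The remaining cases are these.

| Class | $\widetilde M$ | $G$ |
|---|---|---|
| $I=1$ | $T_1\mathbb R^{n+1}$ | $\operatorname{Isom}(\mathbb R^{n+1})$ |
| $-1<I<1$ | $T_1\mathbb H^{n+1}$ | $\operatorname{Isom}(\mathbb H^{n+1})$ |
| $I=-1$ | $\mathbb R^{n,1}\times\mathbb H^n$ | $\mathbb R^{n,1}\rtimes O^+(n,1)$ |

Here $O^+(n,1)$ is the group preserving time orientation.

**Lemma 5.** *Let $M$ be closed, $n\ge2$ and $|I|\le1$. Then $M=\Gamma\backslash\widetilde M$ for a discrete cocompact subgroup $\Gamma\subset G$.*

*If $I\neq-1$, a finite cover of $(M,\mathcal D)$ is the unit tangent bundle, with its standard contact structure, of a flat torus (for $I=1$) or of a closed oriented hyperbolic manifold (for $|I|<1$).*

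*Proof.* An automorphism of $\widetilde M$ fixing a point $o$ is an isometry preserving $\xi$, $\varphi$ and $h$. It is determined by its differential on $\mathcal D_{+,o}$, so the stabilizer of $o$ embeds in $O(n)$.

The group $G$ acts effectively and transitively by automorphisms, with stabilizer isomorphic to $O(n)$. An injective continuous endomorphism of $O(n)$ is onto. Hence $G$ is the full automorphism group, and it contains the deck group $\Gamma$. As stabilizers are compact, $\Gamma$ is discrete and cocompact. The last assertion follows from Bieberbach's theorem and Selberg's lemma. ∎

We need two classical results; see [Ra, Theorem 8.24 and Chapter V].

- *Auslander's theorem.* Project a discrete subgroup of a Lie group to the quotient by a closed connected solvable normal subgroup. Then the closure of the image has solvable identity component.
- *Borel density.* Let $L$ be a connected noncompact simple Lie group and $U$ a closed subgroup of finite covolume. In a finite-dimensional representation of $L$, all $U$-invariant subspaces and vectors are $L$-invariant.

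**Lemma 6.** *Let $n\ge2$ and $L=SO_0(n,1)$. If $\Gamma\subset\mathbb R^{n,1}\rtimes L$ is discrete and cocompact, then $\Gamma$ has trivial centre and $n\le3$.*

*Proof.* Let $\Gamma_0$ be the image of $\Gamma$ in $L$, and let $U$ be its closure. Then $U$ has finite covolume. Its Lie algebra is solvable by Auslander's theorem and an ideal by Borel density, so it is zero. Thus $\Gamma_0$ is discrete, and it is cocompact.

It follows that $\mathbb R^{n,1}\Gamma$ is closed. Hence $\Lambda=\Gamma\cap\mathbb R^{n,1}$ is cocompact in $\mathbb R^{n,1}$. So $\Lambda$ is a lattice of rank $n+1$ preserved by $\Gamma_0$.

A central element of $\Gamma$ commutes with $\Lambda$, so it is a translation. Its translation vector is fixed by $\Gamma_0$, hence by $L$, and is therefore zero.

By Borel density, the $\Gamma_0$-invariant quadratic forms are the multiples of the Lorentz form. In a basis of $\Lambda$, invariance is a system of linear equations with integer coefficients. Hence a nonzero multiple of the Lorentz form is rational on $\Lambda$.

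Suppose $n\geq4$. By Meyer's theorem, an indefinite rational quadratic form in at least five variables has a nontrivial rational zero [Se, Chapter IV]. So $\Lambda$ contains a null vector $w\ne0$. Choose boosts $u_j\in L$ with $u_jw\to0$. Write $u_j=k_j\gamma_j$, with $\gamma_j\in\Gamma_0$ and $k_j$ in a fixed compact set. Then the nonzero vectors $\gamma_jw\in\Lambda$ tend to $0$, a contradiction. ∎

**Proof of Theorem 3.** For $I>-1$, take the unit tangent bundle of a closed space form of the required curvature. For $I<-1$, divide $SO_0(n,2)/SO(n)$ by a torsion-free cocompact lattice. Closed hyperbolic manifolds and these lattices exist in all dimensions by Borel's theorem on cocompact lattices; see [WM].

For $I=-1$ and $n\ge4$, Lemma 5 and Lemma 6 exclude closed examples, after intersecting $\Gamma$ with the identity component of $G$.

For $I=-1$ and $n\le3$, realize $\mathbb R^{n,1}$ by the form
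$$q=x_1^2+\dots+x_n^2-7x_0^2 .$$
This form has no nontrivial rational zero, since $7$ is not a sum of three rational squares. By Godement's compactness criterion [WM, §5.3], $SO(q,\mathbb Z)$ is cocompact in $SO(q,\mathbb R)$. Choose a torsion-free subgroup $\Gamma_0$ of finite index that lies in the identity component.

The group $\mathbb Z^{n+1}\rtimes\Gamma_0$ is discrete, cocompact and torsion-free. It acts freely and properly on $\mathbb R^{n,1}\times\mathbb H^n$ by automorphisms. The quotient is the required space. ∎

## 4. Proof of Theorem 1

Formula (2) gives (a)⇒(b), and (b) implies (c) and (d). Assume $|I|\le1$. We show that (c) and (d) both fail. Both conditions pass to finite covers, so we may replace $M$ by such a cover.

We use an observation of Rukimbira; see [BG, §7.1]. Let $\alpha$ be a K-contact form on a closed manifold. The closure of its Reeb flow in the isometry group is a torus preserving $\alpha$. Choose a rational element $Z$ of the Lie algebra of this torus, close to the Reeb field. Then $\alpha/\alpha(Z)$ has the same kernel as $\alpha$, and its Reeb field $Z$ generates a circle action. If the original structure is Sasakian, so is the new one.

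**The case $I=-1$.** Here $M$ is aspherical, and by Lemma 6 we may assume that $\pi_1M$ has trivial centre. By Conner–Raymond [CR], an effective circle action on a closed aspherical manifold embeds $\mathbb Z$ in the centre of the fundamental group. So no closed manifold homotopy equivalent to $M$ is K-contact. This excludes (c) and (d).

**Condition (c) for $-1<I\le1$.** We may assume that $(M,\mathcal D)$ is the cosphere bundle of a closed manifold whose universal cover is $\mathbb R^{n+1}$. Colin, Ferrand and Pushkar [CFP] proved that such a bundle has no positive loop of Legendrian embeddings in the component of a fibre. If (c) held, moving a fibre by a periodic Reeb flow, reversed if necessary, would give such a loop.

**Condition (d) for $I=1$.** We may assume $M=T^{n+1}\times S^n$. Some product of $n+1$ classes of degree one is then nonzero in $H^*(M;\mathbb R)$.

Let $N$ be a closed Sasakian $(2n+1)$-manifold with contact form $\alpha$. Every class in $H^1(N;\mathbb R)$ has a basic representative. By the transverse hard Lefschetz theorem, multiplication by $[d\alpha]$ maps the basic cohomology $H_B^{n-1}$ onto $H^{n+1}_B$ [BG, §7.2]. So a product of $n+1$ classes of degree one is represented by $d\alpha\wedge\beta$ with $\beta$ closed, and this form is exact. Hence $N$ is not homotopy equivalent to $M$.

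**Condition (d) for $|I|<1$.** We may assume that $\Gamma=\pi_1M$ is a torsion-free cocompact lattice in $SO_0(n+1,1)$. It has trivial centre.

We show that $\Gamma$ is not the fundamental group of a closed Sasakian manifold $N$. For regular $N$ this is in [Ch], and for arithmetic $\Gamma$ it is in [BFMT]. The reduction to projective varieties below is a known device; compare [KP].

We may assume that the Reeb flow of $N$ is a circle action. Then $Y=N/S^1$ is a normal projective variety with quotient singularities [BG, §7.1]. The class of a principal orbit is central in $\Gamma$, hence trivial. So the action lifts to the universal cover $\widetilde N$, where it commutes with $\Gamma$.

The quotient $\widetilde N/S^1$ is simply connected, because paths lift and orbits are connected. The group $\Gamma$ acts properly discontinuously on this quotient. It acts freely because it is torsion-free. Thus $\pi_1Y=\Gamma$.

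Resolving quotient singularities does not change the fundamental group [Ko, Theorem 7.8]. So $\Gamma$ is the fundamental group of a compact Kähler manifold. This contradicts the theorem of Carlson and Toledo [CT] that no cocompact lattice in $SO_0(k,1)$, $k\ge3$, is such a group.

**The class is a homotopy invariant.** By §3, $I>1$ exactly when $\pi_1M$ is finite. Among the other four classes, $I<-1$ is characterized by (d). Among the remaining three, $I=-1$ is characterized by asphericity. Finally, $\pi_1M$ is virtually abelian when $I=1$, and is not when $|I|<1$. ∎

## 5. Proof of Theorem 2

**Lemma 7.** *For any nullity structure $\psi$ of either type, the real span of $\psi$, $h_\psi$ and $\psi h_\psi$ is invariant under $\mathcal L_\xi$.*

*Proof.* Put $B=-\varepsilon\psi h_\psi$ and $C=\psi+B$. For every compatible structure, $h_\psi$ anticommutes with $\psi$ and $\nabla^\psi\xi=-C$; see [CD, §2.1]. Thus $h_\psi=B\psi$, and
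$$\mathcal L_\xi S=\nabla^\psi_\xi S+[C,S]$$
for every endomorphism $S$ of $\mathcal D$. Taking $S=\psi$ gives $\nabla^\psi_\xi\psi=0$. On $\mathcal D$ we then have
$$\kappa'\,\mathrm{Id}+\mu'h_\psi=R(\cdot,\xi)\xi=\nabla^\psi_\xi B-\varepsilon\,\mathrm{Id}-B^2 .$$
Separating the parts that commute and anticommute with $\psi$ gives $B^2=-(\varepsilon+\kappa')\mathrm{Id}$ and $\nabla_\xi^\psi B=\mu'h_\psi$. Hence
$$\mathcal L_\xi\psi=2h_\psi,\qquad \mathcal L_\xi B=(\mu'-2)h_\psi,\qquad \mathcal L_\xi h_\psi=\varepsilon(\mu'-2)B-2(\varepsilon+\kappa')\psi .\qquad∎$$

**Lemma 8.** *Let $|I|<1$ and $n\ge2$. Every compatible structure $\psi$ on $\widetilde M=T_1\mathbb H^{n+1}$ that is invariant under $G_0=SO_0(n+1,1)$ lies in $Q_-\cup Q_+$.*

*Proof.* Fix a point $o$ and put $V=\mathcal D_{+,o}$. Then $\mathcal D_o=V\oplus\varphi V\cong V\otimes\mathbb R^2$, and the stabilizer $SO(n)$ acts on $V$ in the standard way. The algebra $\mathcal A=\mathbb R\,\mathrm{Id}\oplus\mathfrak s$ acts as $1\otimes\operatorname{End}(\mathbb R^2)$. The endomorphism $\psi_o$ commutes with $SO(n)$ and is $d\eta$-skew.

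If $n\ge3$, the commutant of $SO(n)$ is $\mathcal A$, whose $d\eta$-skew part is $\mathfrak s$.

If $n=2$, the commutant is $\mathcal A\oplus j\mathcal A$, where $j\in SO(2)$ is the quarter turn. Its $d\eta$-skew part is $\mathfrak s\oplus\mathbb Rj$. Write $\psi_o=S+rj$. Then
$$\varepsilon\,\mathrm{Id}=(\langle S,S\rangle-r^2)\mathrm{Id}+2rjS .$$
If $r\neq0$, this forces $S=0$ and $\varepsilon=-1$. But then $g_\psi$ vanishes on the Legendrian subspace $V$, contradicting positivity. So $r=0$.

In both cases $\psi$ agrees at $o$ with an element of $\mathfrak s$. By invariance they agree everywhere. The equation $\psi^2=\varepsilon\,\mathrm{Id}$, with positivity when $\varepsilon=-1$, gives $\psi\in Q_\varepsilon$. ∎

**Proof of (ii).** By Proposition 4 and Lemma 7, it remains to show that finite-dimensionality implies $\psi\in Q_-\cup Q_+$.

Let $W$ be the span of the $\mathcal L_\xi^k\psi$, and let $\Phi_s$ be the Reeb flow. As $W$ is finite-dimensional, $\Phi_s^*$ preserves it and acts on it as $\exp(s\mathcal L_\xi|_W)$. After passing to a finite cover, $M=\Gamma\backslash\widetilde M$ with $\Gamma\subset G_0$.

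For $S\in W$, lifted to $\widetilde M$, define
$$F_S:\Gamma\backslash G_0\to\operatorname{End}(\mathcal D_o),\qquad F_S(\Gamma u)=(du_o)^{-1}\,S_{uo}\,du_o .$$
On $\widetilde M$, the flow $\Phi_s$ is the geodesic flow up to a constant change of speed. It commutes with $G_0$, and $\Phi_s(o)=a_so$ for a one-parameter group $a_s$ of hyperbolic translations.

Let $\rho_s$ be the differential of $a_s^{-1}\circ\Phi_s$ on $\mathcal D_o$. From $\Phi_s\circ u=(ua_s)\circ(a_s^{-1}\circ\Phi_s)$ we get
$$F_S(pa_s)=\rho_s\,F_{\Phi_s^*S}(p)\,\rho_s^{-1}.$$
So the matrix entries of the $F_S$, $S\in W$, span a finite-dimensional subspace of $L^2(\Gamma\backslash G_0;\mathbb C)$ invariant under right translation by $a_s$. This action is unitary, so the subspace is spanned by eigenfunctions.

By Moore's theorem, the flow $a_s$ on $\Gamma\backslash G_0$ is mixing [Mo]. Its only eigenfunctions are therefore the constants. Thus $F_\psi$ is constant, which means that the lift of $\psi$ is $G_0$-invariant. Lemma 8 completes the proof. ∎

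In particular, when $|I|<1$ the form $\eta$ has exactly two K-paracontact structures, namely $\pm A/\sqrt{-\Delta}$. Indeed, the centralizer of $A$ in $\mathfrak s$ is $\mathbb RA$.

**Proof of (iii).** Let $(\eta',\varphi')$ be such a structure. By Theorem 1 it is non-Sasakian and has $|I'|<1$.

Apply Lemma 5 to both structures, and rescale the two hyperbolic metrics to curvature $-1$. This presents the structures as quotients of $G$-invariant structures on the same $T_1\mathbb H^{n+1}$ by isomorphic cocompact lattices. Both contact forms are positive multiples of the Liouville form.

Since $n+1\ge3$, Mostow rigidity [WM, Chapter 15] shows that the lattices are conjugate in $G$. So there is a diffeomorphism $f$ of $M$ such that $f^*\eta'$ is a positive constant multiple of $\eta$ and $f^*\varphi'$ has a $G$-invariant lift. By Lemma 8, $f^*\varphi'\in Q_-$. ∎

**Proof of (i).** Suppose $\Delta'=\Delta$ and the classes agree. Then $t=1-\mu'/2$ lies in the range listed in Proposition 4, and $\kappa'=\Delta+1-t^2$. So the structure exists.

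Conversely, let $\varphi'$ be a compatible contact metric $(\kappa',\mu')$-structure. The classes agree by Theorem 1. If $I=\pm1$, then $\Delta'=0=\Delta$. If $|I|<1$, then $\Delta'=\Delta$ by (ii) and Proposition 4.

Let $|I|>1$, and let $\delta$ be the common sign of $I$ and $I'$. Let $J$ and $J'$ be the structures (2) associated with $\varphi$ and $\varphi'$. Both are invariant under the Reeb flow.

A local $g$-orthonormal frame $X_1,\dots,X_n$ of $\mathcal D_+$ is a complex frame of $(\mathcal D,J)$, since $J\mathcal D_+=\mathcal D_-$. Hence
$$\sigma=(X_1\wedge\dots\wedge X_n)^{\otimes2}$$
is a global, nowhere vanishing, $\nabla$-parallel section of $(\Lambda^n_{\mathbb C}(\mathcal D,J))^{\otimes2}$. Since $A=\delta\sqrt\Delta\,J$, equation (1) gives
$$\mathcal L_\xi\sigma=2ni\delta\sqrt\Delta\,\sigma .$$
In the same way, $\varphi'$ gives a section $\sigma'$ with $\mathcal L_\xi\sigma'=2ni\delta\sqrt{\Delta'}\,\sigma'$.

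The map $P=\mathrm{Id}-J'J=-J'(J+J')$ satisfies $PJ=J'P$ and commutes with the flow. It is invertible because, for $0\neq X\in\mathcal D$,
$$-d\eta(X,(J+J')X)=g_J(X,X)+g_{J'}(X,X)>0.$$
So $\sigma'=f\,P_*\sigma$ for a smooth function $f:M\to\mathbb C\setminus\{0\}$. The closed form $\beta=\operatorname{Im}(df/f)$ satisfies $\beta(\xi)=2n\delta(\sqrt{\Delta'}-\sqrt\Delta)$. By Stokes' theorem,
$$0=\int_M\beta\wedge(d\eta)^n=\int_M\beta(\xi)\,\eta\wedge(d\eta)^n .$$
Hence $\Delta'=\Delta$. ∎

## 6. "Sasakian" cannot be weakened in Theorem 1(d)

**Proposition 9.** *For every odd $n\ge3$, the space $T_1T^{n+1}=T^{n+1}\times S^n$, which has $I=1$, is homotopy equivalent to a closed K-contact manifold.*

*Proof.* Write $n+1=2k$. On $T=\mathbb R^{2k}/\mathbb Z^{2k}$ put
$$\alpha=dx_1\wedge dx_2+dx_3\wedge dx_4,\qquad \beta=dx_1\wedge dx_3+dx_4\wedge dx_2,\qquad \tau=\sum_{i=3}^k dx_{2i-1}\wedge dx_{2i}.$$
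Then $\alpha^2=\beta^2$ and $\alpha\wedge\beta=0$. Let
$$\omega_j=\alpha+\tau+y_j\beta,\qquad (y_1,\dots,y_k)=\big(\tbinom k2,-1,0,\dots,0\big).$$
Every convex combination of these integral forms is symplectic, and
$$\omega_1\wedge\dots\wedge\omega_k=\Big(\tbinom k2+\sum_{i<j}y_iy_j\Big)\alpha^2\wedge\tau^{k-2}=0. \tag{3}$$

We now use the fibre join construction of Yamazaki [Ya]. Choose Hermitian line bundles $L_j$ with unitary connections whose local real connection forms satisfy $d\theta_j=2\pi\omega_j$. Let $N$ be the unit sphere bundle of $L_1\oplus\dots\oplus L_k$. In fibre coordinates $z_j=r_je^{i\vartheta_j}$, the formula
$$\gamma=\sum_j r_j^2(d\vartheta_j+\theta_j)$$
defines a smooth global one-form on $N$.

Its kernel is the $d\gamma$-orthogonal sum of the standard contact distribution of the fibre and the horizontal space. On the horizontal space $d\gamma=2\pi\sum r_j^2\omega_j$, which is nondegenerate. So $\gamma$ is a contact form. Its Reeb field generates the free diagonal circle action, so $\gamma$ is K-contact.

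Oriented $S^{2k-1}$-fibrations are classified by $BSG(2k)$, where $SG(2k)$ is the monoid of degree-one self-maps of $S^{2k-1}$. The evaluation map $SG(2k)\to S^{2k-1}$ has a fibre with finite homotopy groups, by Serre's finiteness theorem. Hence the homotopy fibre $F$ of the Euler class $BSG(2k)\to K(\mathbb Z,2k)$ is simply connected and has finite homotopy groups.

By (3), and because $H^*(T;\mathbb Z)$ is torsion-free, $N\to T$ has zero Euler class. Its classifying map therefore lifts to $F$. Multiplication by $r$ on $T$ acts as $r^j$ on $H^j(T;\pi_jF)$. Composing with finitely many such maps kills the successive obstructions to a null-homotopy of the lift.

The corresponding pullback of $N$ is fibre homotopy trivial. It is a finite cover of $N$, hence K-contact, and it is homotopy equivalent to $T^{2k}\times S^{2k-1}$. ∎

By Theorem 1, none of these K-contact manifolds admits a Sasakian structure.
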